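\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\DR}{{\mathcal{DR}}}

\begin{document}

\title{Prescribing the dual complex by smooth blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $0\in X$ be a point on a normal complex variety, and let $\pi:Y\to X$ be
a resolution whose fiber $E$ over $0$ is a divisor with simple normal
crossings (snc). The pattern in which the components of $E$ meet is recorded
by a cell complex $\DD(E)$, the {\it dual complex}; see
Definition~\ref{dual.defn}. Up to homotopy it is an invariant of the
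singularity \cite{Thu07, Ste08, ABW13}, written $\DR(0\in X)$.

Koll\'ar \cite{Kol12} showed that this invariant takes all possible values.
We give short proofs of the three theorems of that paper. Every variety that
we blow up is smooth, so is every center, and the singularity appears only at
the last step, as the normalized image of an explicit map to projective
space. Thus there is never anything to resolve.

\begin{thm}\label{thm.1}
Every finite, connected cell complex $T$ is homotopy equivalent to
$\DR(0\in X)$ for some normal, isolated singularity $(0\in X)$.
\end{thm}

Recall that a normal variety $X$ has {\it rational singularities} if
$R^i\pi_*\OO_Y=0$ for $i>0$, where $\pi:Y\to X$ is a resolution; it does not
matter which one \cite[5.10]{KM98}.

\begin{thm}\label{thm.2}
If moreover $H^i(T,\QQ)=0$ for $i>0$, then the singularity in
Theorem~\ref{thm.1} can be chosen to be rational.
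\end{thm}

The third theorem starts from an arbitrary snc variety, keeps its dimension
and gives its dual complex exactly. Connectedness, which is implicit in
\cite{Kol12}, is forced by Zariski's main theorem.

\begin{thm}\label{thm.3}
For every connected, projective snc variety $Z$ of dimension $n$ there are a
normal projective variety $X$ of dimension $n+1$, a point $0\in X$ and a
resolution $\pi:Y\to X$ with the following properties.
\begin{enumerate}
\item $E:=\pi^{-1}(0)$ is an snc divisor and
$Y\setminus E\to X\setminus\{0\}$ is an isomorphism.
\item There is a morphism $E\to Z$ that is birational on strata. In
particular, it identifies $\DD(E)$ with $\DD(Z)$.
\item $R^i\pi_*\OO_Y\cong H^i(Z,\OO_Z)$ for $i>0$.
\end{enumerate}
\end{thm}

This is a little more than \cite[Thm.3]{Kol12}, where $X$ is a germ and its
singularity need not be isolated.

\begin{say}[Earlier proofs]\label{earlier.say}
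In \cite{Kol12}, an snc variety $Z$ is obtained from $T$ by the Voronoi
construction of \cite{KK14}. The method of \cite{Kol11} places $Z$ as a
contractible divisor on a variety with local equations
$x_1\cdots x_d=t\cdot\det(y_{rs})$. Most of \cite{Kol12} is then an
algorithm that resolves these singularities without changing the dual
complex.

The work closest to ours is Koll\'ar's second proof of
Theorems~\ref{thm.1}--\ref{thm.2} in \cite{Kol13}, which already gives
isolated singularities. There a simplicial complex is realized by an snc
divisor $D$ on a smooth variety, starting from a hyperplane arrangement. The
normal bundle of $D$ is made negative by blowing up $D\cap H$ for an ample
divisor $H$. This creates singularities $x_1\cdots x_d=ty$, for which a small
resolution is constructed. The contraction comes from Artin's theorem
\cite{Art70} and exists analytically or \'etale locally. That proof does not
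cover Theorem~\ref{thm.3}, since $Z$ need not be a divisor on any smooth
variety and $\DD(Z)$ need not be simplicial.

We take from \cite{Kol13} the hyperplane arrangement and the idea of using
$D\cap H$, and from \cite{Kol11} the idea of intersecting general
hypersurfaces through $Z$. Two changes remove the rest of the work.

(\ref{earlier.say}.1) We blow up the $D_i\cap H$ one at a time, where the
$D_i$ are the components of $D$. The ambient variety stays smooth, and $H$
becomes a member of a base point free linear system that contracts $D$. This
replaces the singular blow-up, its resolution and Artin's theorem; see
Proposition~\ref{contr.prop}. (To contract a divisor by a linear system is
classical; compare \cite[V.5.7]{Har77} and \cite{Ish77}.)

(\ref{earlier.say}.2) For Theorem~\ref{thm.3}, we blow up the components of
$Z\subset\PP^N$ {\em before} we intersect hypersurfaces. The intersection is
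then smooth by Bertini's theorem, and the dual complex is preserved because
$c$ hyperplanes in $\PP^c$ meet in a nonempty, connected set. This replaces
the resolution algorithm of \cite{Kol12}; see Proposition~\ref{emb.prop}.
\end{say}

\begin{say}[Questions]\label{questions.say}
Here are two matters that we do not address.

(\ref{questions.say}.1) By Theorem~\ref{thm.3}, the dual complex of any
connected, projective snc variety of dimension $n$ occurs for an isolated
singularity of dimension $n+1$. Which non-simplicial complexes arise this
way? Compare \cite[5.2]{Kol13}.

(\ref{questions.say}.2) Like the earlier constructions, ours depends on an
ordering of the components. If a finite group acts on $Z$ and permutes the
components, can Theorem~\ref{thm.3} be made equivariant?
\end{say}

\begin{defn}[Dual complexes]\label{dual.defn}
We work over $\CC$. An {\it snc variety} of dimension $n$ is a reduced scheme
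$Z$ of finite type, with smooth irreducible components $Z_1,\dots,Z_r$, that
is analytically locally isomorphic to a union of coordinate hyperplanes in
$\CC^{n+1}$. For $\emptyset\neq J\subset\{1,\dots,r\}$ put
$Z_J:=\bigcap_{i\in J}Z_i$. It is empty or smooth of pure dimension
$n+1-|J|$, and its components are called {\it strata}. The complex $\DD(Z)$
has one simplex with vertex set $J$ for each component $S$ of $Z_J$. The
faces of this simplex correspond to the strata that contain $S$.

A morphism between possibly reducible varieties is called birational if it
matches their irreducible components bijectively and is birational on each.
Let $E=\bigcup_{i=1}^rE_i$ be another snc variety. We say that $f:E\to Z$ is
{\it birational on strata} if it restricts to a birational morphism
$E_J\to Z_J$ for every $J$. Such an $f$ identifies $\DD(E)$ with $\DD(Z)$,
and a composite of such morphisms is again birational on strata.
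\end{defn}

\begin{say}[Results used]\label{tools.say}
From \cite[Chap.III]{Har77} we use Serre vanishing, Bertini's theorem for
base point free linear systems, Zariski's main theorem and the theorem on
formal functions. We also need two other standard facts.

(\ref{tools.say}.1) A finite cell complex is homotopy equivalent to a finite
simplicial complex \cite[2C.5]{Hat02}.

(\ref{tools.say}.2) If $g:S'\to S$ is a birational morphism of smooth
projective varieties, then $g^*:H^i(S,L)\to H^i(S',g^*L)$ is an isomorphism
for every line bundle $L$ and every $i$. This holds since smooth varieties
have rational singularities \cite[5.10]{KM98}.
\end{say}

The only blow-up computation needed for Theorems~\ref{thm.1}--\ref{thm.2} is
the following well known one; cf.\ \cite[9]{Kol13}.

\begin{lem}\label{bu.lem}
Let $D=\sum D_i$ be an snc divisor on a smooth variety $W$. Let $W'\to W$ be
the blow-up of $D_J$, where $|J|\geq 2$, and let $D'=\sum D'_i$ be the
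birational transform of $D$. Then $W'$ is smooth and $D'$ is snc.
Furthermore, $D'_I=\emptyset$ if $I\supset J$, and $D'_I\to D_I$ is
birational for every other $I$.
\end{lem}

Proof. Let $G$ be the exceptional divisor and take local coordinates with
$D_i=(x_i=0)$. For each $k\in J$ there is a chart in which $x_j=x'_jx_k$ for
$j\in J\setminus\{k\}$. It misses $D'_k$, while $G$ and the other $D'_i$ are
distinct coordinate hyperplanes in it. Thus $D'+G$ is snc, hence
$D'_I\setminus G$ is dense in $D'_I$. It remains to note that
$D'_I\setminus G\cong D_I\setminus D_J$, which is empty if $I\supset J$ and
dense in $D_I$ otherwise. \qed
\medskip

The next lemma is also standard, and it is used only to compute
$R^i\pi_*\OO_Y$.

\begin{lem}\label{coh.lem}
Let $Z$ and $E$ be projective snc varieties.
\begin{enumerate}
\item If $f:E\to Z$ is birational on strata, then
$H^i(Z,L)\cong H^i(E,f^*L)$ for every line bundle $L$ and every $i$.
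\item If $H^i(S,\OO_S)=0$ for every stratum $S\subset Z$ and every $i>0$,
then $H^i(Z,\OO_Z)\cong H^i\bigl(\DD(Z),\CC\bigr)$ for every $i$.
\end{enumerate}
\end{lem}

Proof. The Mayer--Vietoris complex
$$
0\to\OO_Z\to\bigoplus_{|J|=1}\OO_{Z_J}\to\bigoplus_{|J|=2}\OO_{Z_J}\to\cdots
$$
is exact. Indeed, in formal coordinates with $Z=(x_1\cdots x_d=0)$, a
monomial that is nonzero on $Z$ contributes the augmented cochain complex of
a simplex, whose vertices are those $i\leq d$ for which $x_i$ does not divide
it. So there is a spectral sequence
$$
E_1^{ab}=\bigoplus_{|J|=a+1}H^b\bigl(Z_J,L|_{Z_J}\bigr)\ \Rightarrow\
H^{a+b}(Z,L).
$$
In case (1), $f^*$ is an isomorphism on the $E_1$-terms by
(\ref{tools.say}.2). In case (2), with $L=\OO_Z$, only the row $b=0$ is
nonzero, and it is the cellular cochain complex of $\DD(Z)$. \qed
\medskip

Now we come to the main construction.

\begin{prop}\label{contr.prop}
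Theorem~\ref{thm.3} holds if $Z=D$ is a connected snc divisor on a smooth,
irreducible, projective variety $W$ of dimension $n+1\geq 2$.
\end{prop}

Proof. Let $A$ be a large multiple of an ample divisor on $W$, so that $A$
and $A+D$ are very ample and
$$
H^i\bigl(D,\OO_D(mA)\bigr)=0\quad\mbox{for all } i,m>0.
\eqno{(\ref{contr.prop}.1)}
$$
For a general $H\in|A+D|$ the divisor $D+H$ is snc.

{\it Step} 1. (Separating $H$ from $D$.) Let
$$
p:Y=W_r\to\cdots\to W_1\to W_0=W
$$
be the sequence whose $k$th step blows up the intersection of the birational
transforms of $D_k$ and of $H$. Let $E,H'\subset Y$ be the birational
transforms of $D,H$. Apply Lemma~\ref{bu.lem} to $D+H$ at each step. It shows
that $Y$ is smooth, $E$ is snc and $E\to D$ is birational on strata. It also
shows that the transforms of $D_k$ and $H$ are disjoint from $W_k$ on. At each
step the transforms of $D$ and $H$ both have multiplicity $1$ at the generic
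points of the center, so $H'-E=p^*(H-D)$. Therefore
$$
H'\cap E=\emptyset\quad\mbox{and}\quad H'\sim E+p^*A.
\eqno{(\ref{contr.prop}.2)}
$$

{\it Step} 2. (The contraction.) Embed $W\subset\PP^N$ by $|A|$ and let
$a_0,\dots,a_N$ be the pull-backs of the coordinates to $Y$. Let $h$ and $s$
be sections of $\OO_Y(H')$ and $\OO_Y(E)$ that define $H'$ and $E$. By
(\ref{contr.prop}.2),
$$
\phi:=(h:sa_0:\cdots:sa_N):Y\to\PP^{N+1}
$$
is a morphism, and its scheme theoretic fiber over $o:=(1:0:\cdots:0)$ is
$E$. On $Y\setminus E$, the composite of $\phi$ with the projection from $o$
is $p$. So $\phi$ is birational onto its image. Let $X$ be the normalization
of the image and $\pi:Y\to X$ the induced resolution. Since $E$ is connected,
just one point $0\in X$ lies over $o$, and $\pi^{-1}(0)=E$.

At this stage we have a normal singularity with the required dual complex.
Two further properties remain to be checked.

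{\it Step} 3. (The singularity is isolated.) Suppose that $\pi$ contracts an
irreducible curve $C$ to a point other than $0$. Then $C\cap E=\emptyset$,
and projecting from $o$ shows that $p(C)$ is a point. Let $k\geq 1$ be the
least index such that the image of $C$ in $W_k$ is a curve. This image is a
whole fiber $\PP^1$ of $W_k\to W_{k-1}$, so it meets the transform of $D_k$.
The later centers lie on the transform of $H$, hence they miss the transform
of $D_k$. Thus $C$ meets $E$, a contradiction. So $\pi$ is finite over
$X\setminus\{0\}$, and it is an isomorphism there since $X$ is normal.

{\it Step} 4. (Higher direct images.) By (\ref{contr.prop}.2), the kernel
$\OO_E(-mE)$ of $\OO_{(m+1)E}\to\OO_{mE}$ is the pull-back of $\OO_D(mA)$.
For $m>0$ it has no higher cohomology, by (\ref{contr.prop}.1) and
(\ref{coh.lem}.1). For $i>0$ the sheaf $R^i\pi_*\OO_Y$ is supported at $0$,
so the theorem on formal functions and (\ref{coh.lem}.1) give
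$$
R^i\pi_*\OO_Y\cong\varprojlim_m H^i(E,\OO_{mE})\cong H^i(E,\OO_E)
\cong H^i(D,\OO_D). \qed
$$

\begin{say}[Proof of Theorems \ref{thm.1} and \ref{thm.2}]\label{pf.12.say}
By (\ref{tools.say}.1) we may assume that $T$ is a simplicial complex with
vertices $1,\dots,r$. Fix $n\geq\max\{1,\dim T\}$. Following
\cite[Prop.13]{Kol13}, start with $r$ general hyperplanes
$D_i\subset\PP^{n+1}$. For every face $J$ of $T$, the intersection $D_J$ is a
nonempty linear space.

Run through the nonempty subsets $J\subset\{1,\dots,r\}$ that are not faces
of $T$, in any order. Each time, blow up $D_J$ and replace the $D_i$ by their
birational transforms. By Lemma~\ref{bu.lem} we end with an snc divisor $D$
on a smooth projective variety, and $D_J=\emptyset$ whenever $J$ is not a
face. If $J$ is a face, then it contains none of the subsets used, so $D_J$
maps birationally onto a linear space. Thus $\DD(D)=T$ and $D$ is connected.

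Proposition~\ref{contr.prop} now gives a normal, isolated singularity
$(0\in X)$ and a resolution with $\DD(E)=T$. This proves
Theorem~\ref{thm.1}. By (\ref{tools.say}.2) the strata of $D$ satisfy the
assumption of (\ref{coh.lem}.2), hence
$$
R^i\pi_*\OO_Y\cong H^i(D,\OO_D)\cong H^i(T,\CC)\quad\mbox{for } i>0.
$$
This proves Theorem~\ref{thm.2}. \qed
\end{say}

For Theorem~\ref{thm.3} we still have to turn an abstract snc variety into a
divisor. The following statement can also be deduced from Szab\'o's
resolution theorem \cite{Sza94}, by the argument at the end of \cite{Kol08}.
The proof below uses no resolution theorem.

\begin{prop}\label{emb.prop}
For every connected, projective snc variety $Z$ of dimension $n$ there are a
smooth, irreducible, projective variety $W$ of dimension $n+1$, an snc
divisor $D\subset W$ and a morphism $D\to Z$ that is birational on strata.
\end{prop}

The proof occupies (\ref{comp.say}--\ref{cut.say}).

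\begin{say}[Blowing up the components]\label{comp.say}
Embed $Z$ into $P_0:=\PP^{n+1+c}$ for some $c\geq 1$. For $k=1,\dots,r$ let
$P_k\to P_{k-1}$ be the blow-up of the birational transform of $Z_k$. We
write $F_k$ for its exceptional divisor, and also for the pull-backs of this
divisor to the later $P_l$. Set $Z^k:=Z_{k+1}\cup\cdots\cup Z_r$. We claim
that the following hold for $0\leq k\leq r$.
\begin{enumerate}
\item $P_k$ is smooth and $F_1+\cdots+F_k$ is an snc divisor.
\item The birational transform of $Z^k$ in $P_k$ maps isomorphically onto
$Z^k$; we identify the two. At each $z\in Z^k$ there are local analytic
coordinates on $P_k$ that include ${\bf y}=(y_1,\dots,y_c)$ and one $x_i$ for
each $i$ with $z\in Z_i$, such that, for these $i$,
$$
F_i=(x_i=0)\ \mbox{ if } i\leq k\quad\mbox{and}\quad
Z_i=(x_i={\bf y}=0)\ \mbox{ if } i>k.
$$
\item $\II_Z\cdot\OO_{P_k}=\II_{Z^k}\cdot\OO_{P_k}(-F_1-\cdots-F_k)$, where
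$\II_Z\subset\OO_{P_0}$ and $\II_{Z^k}\subset\OO_{P_k}$ are the ideal
sheaves.
\end{enumerate}
Since $F_i$ lies over $Z_i$, the only $F_i$ through $z$ are those listed
in (2).

For $k=0$ only (2) needs an argument, and it is clear at smooth points of
$Z$. At a singular point the tangent space of $Z$ has dimension $n+1$. Extend
the $n+1$ coordinates of a local model of $Z$ to functions on $P_0$, and add
$c$ functions $y_j$ that vanish on $Z$ and have independent differentials.

Assume the claims for $k-1$. Nothing changes away from $Z_k$. Near a point of
$Z_k$ we blow up $(x_k={\bf y}=0)$. This involves none of the other
coordinates, which gives (1). In the chart ${\bf y}=x_k{\bf y}'$ we have
$F_k=(x_k=0)$. For $i>k$ the transform of $Z_i$ is $(x_i={\bf y}'=0)$, and it
lies entirely in this chart. This gives (2). In the same chart
$\II_{Z^{k-1}}$ pulls back to
$$
\Bigl(\,\prod_{i\geq k}x_i,\ {\bf y}\Bigr)=
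x_k\cdot\Bigl(\,\prod_{i>k}x_i,\ {\bf y}'\Bigr).
$$
In each of the other charts some $y_j$ generates both this pull-back and the
ideal of $F_k$. This gives (3).

Write $q:P:=P_r\to P_0$ and $F:=F_1+\cdots+F_r$. Then $F$ is snc and
$\II_Z\cdot\OO_P=\OO_P(-F)$. Given $J$, let $k$ be its largest element and set
$$
Z_J^\circ:=Z_J\setminus Z^k\quad\mbox{and}\quad
F_J^\circ:=F_J\cap q^{-1}(Z_J^\circ).
$$
Note that $Z_J^\circ$ is dense in $Z_J$. We need one more property.
\begin{enumerate}\setcounter{enumi}{3}
\item $F_J^\circ\to Z_J^\circ$ is a $\PP^c$-bundle, $\OO_P(-F)$ restricts to
$\OO(1)$ on its fibers, and $F_J^\circ$ is dense in $F_J$.
\end{enumerate}
Indeed, by (2), on $P_{k-1}$ the $F_i$ with $i\in J\setminus\{k\}$ cut out
$Z_J$ on the center $Z_k$. So, on $P_k$, the intersection
$B:=\bigcap_{i\in J}F_i$ is the restriction of the $\PP^c$-bundle
$F_k\to Z_k$ to $Z_J$. On its fibers $-F_k$ has degree $1$, while the $F_i$
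with $i<k$ come from $P_{k-1}$ and have degree $0$. The later blow-ups take
place over $Z^k$, so the first two assertions follow. Finally, since $F$ is
snc, $F_J\setminus\bigcup_{i>k}F_i$ is dense in $F_J$. It maps isomorphically
onto an open subset of $B$, hence $F_J^\circ$ is dense in it.
\end{say}

\begin{say}[Cutting down the dimension]\label{cut.say}
Choose $m$ such that $\II_Z(m)$ is globally generated. Then so is the line
bundle $q^*\OO_{P_0}(m)\otimes\OO_P(-F)$. Let $W\subset P$ be the common zero
scheme of $c$ general sections of it, and set $D_i:=F_i\cap W$. By Bertini's
theorem, $W$ and the $D_J=F_J\cap W$ are smooth, of pure dimension $n+1$ and
$n+1-|J|$ if nonempty. Thus $D:=\sum D_i$ is an snc divisor on $W$. Since the
sections are general, they also cut the dimension of $F_J\setminus F_J^\circ$
by at least $c$. Hence $D_J^\circ:=F_J^\circ\cap W$ is dense in $D_J$.

By (\ref{comp.say}.4), each fiber of the proper morphism
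$D_J^\circ\to Z_J^\circ$ is defined by $c$ linear equations in $\PP^c$. It is
therefore a nonempty linear space. So this morphism is surjective and gives a
bijection on connected components. Both sides are smooth, hence these are the
irreducible components. Both sides have the same dimension, hence the general
fiber over each component is a single reduced point. Thus $D_J\to Z_J$ is
birational for every $J$.

In particular, the $D_i$ are irreducible and $D$ is connected. Replacing $W$
by the connected component that contains $D$ proves
Proposition~\ref{emb.prop}. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{thm.3}]
If $n=0$, then $Z$ is a point and we take $X=Y=\PP^1$. Otherwise apply
Proposition~\ref{contr.prop} to the divisor $D\subset W$ given by
Proposition~\ref{emb.prop}. The composite $E\to D\to Z$ is birational on
strata, and $H^i(D,\OO_D)\cong H^i(Z,\OO_Z)$ by (\ref{coh.lem}.1). \qed
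\end{say}

\begin{thebibliography}{ABW13}

\bibitem[ABW13]{ABW13}
D.~Arapura, P.~Bakhtary and J.~W{\l}odarczyk, \emph{Weights on cohomology,
invariants of singularities, and dual complexes}, Math. Ann. \textbf{357}
(2013), 513--550.

\bibitem[Art70]{Art70}
M.~Artin, \emph{Algebraization of formal moduli. II. Existence of
modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics,
vol.~52, Springer, 1977.

\bibitem[Hat02]{Hat02}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Ish77]{Ish77}
S.~Ishii, \emph{Some projective contraction theorems}, Manuscripta Math.
\textbf{22} (1977), 343--358.

\bibitem[KK14]{KK14}
M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated
singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

\bibitem[KM98]{KM98}
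J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Kol08]{Kol08}
J.~Koll\'ar, \emph{Semi log resolutions}, arXiv:0812.3592, 2008.

\bibitem[Kol11]{Kol11}
J.~Koll\'ar, \emph{New examples of terminal and log canonical singularities},
arXiv:1107.2864, 2011.

\bibitem[Kol12]{Kol12}
J.~Koll\'ar, \emph{Dual graphs of exceptional divisors}, arXiv:1203.2640,
2012.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual
complex}, arXiv:1301.1089, 2013.

\bibitem[Ste08]{Ste08}
D.~A.~Stepanov, \emph{A note on resolution of rational and hypersurface
singularities}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2647--2654.

\bibitem[Sza94]{Sza94}
E.~Szab\'o, \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ.
Tokyo \textbf{1} (1994), 631--639.

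\bibitem[Thu07]{Thu07}
A.~Thuillier, \emph{G\'eom\'etrie toro\"{\i}dale et g\'eom\'etrie analytique
non archim\'edienne. Application au type d'homotopie de certains sch\'emas
formels}, Manuscripta Math. \textbf{123} (2007), 381--451.

\end{thebibliography}

\end{document}
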